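\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\par\medskip}
\newenvironment{restate}[1]{\par\medskip\noindent{\bf Theorem~\ref{#1}}\ \itshape}{\par\medskip}
\newcommand{\problem}[3]{\par\medskip\noindent{\em Name:} #1.\\{\em Instance:} #2\\{\em Output:} #3\par\medskip}
\newcommand{\BIS}{\#\mathit{BIS}}
\newcommand{\IS}{\#\mathit{IS}}
\newcommand{\Grid}{\#\mathit{GridBIS}}
\newcommand{\SMa}[1]{\#\mathit{SM}(#1\textrm{-attribute})}
\newcommand{\SMe}[1]{\#\mathit{SM}(#1\textrm{-Euclidean})}
\newcommand{\SRa}[1]{\#\mathit{SR}(#1\textrm{-attribute})}
\newcommand{\SRe}[1]{\#\mathit{SR}(#1\textrm{-Euclidean})}
\newcommand{\APle}{\leq_{AP}}
\newcommand{\APeq}{\equiv_{AP}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}}

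\begin{document}
\title{{\Large\bf The Complexity of Approximately Counting\\ Stable Matchings with Two Attributes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of stable matchings when preferences come from dot products of $k$-dimensional vectors (the $k$-attribute model) or from distances in $\mathbb{R}^k$ (the $k$-Euclidean model). Chebolu, Goldberg and Martin showed that the $k$-attribute counting problem is easy for $k=1$ and as hard to approximate as $\BIS$ for $k\geq3$. Cheng and Rosenbaum showed that six attributes suffice to obtain every finite poset as a rotation poset. We prove that two attributes suffice for both conclusions, which completes the classification of the attribute model. In the $1$-Euclidean model we show that not every poset arises, that exact counting is $\#P$-complete, and that approximate counting is equivalent to $\BIS$ on intersection graphs of horizontal and vertical segments. Finally, we show that counting stable roommate assignments with two attributes, or in the Euclidean plane, has no FPRAS unless $NP=RP$.
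\end{abstract}

\section{Introduction}

\subsection{Stable Matchings}

In a {\em stable matching instance} there are $n$ men and $n$ women, and each person ranks all members of the other sex, without ties. A {\em matching} pairs the men with the women. A man and a woman {\em block} it if each prefers the other to the partner provided, and the matching is {\em stable} if no pair blocks it. Gale and Shapley~\cite{GS} proved that a stable matching always exists. Irving and Leather~\cite{IL} identified the stable matchings with the downsets of a partial order, the {\em rotation poset}. They showed that every finite poset arises in this way, so counting stable matchings is $\#P$-complete.

It is natural to ask how much of this complexity survives when preferences depend on only a few numbers. Give each person $X$ a {\em position vector} $\bar X$ and a {\em preference vector} $\hat X$ in $\mathbb{Q}^k$. In the {\em $k$-attribute model} of Bhatnagar, Greenberg and Randall~\cite{BGR}, $X$ prefers $Y$ to $Z$ when $\hat X\cdot\bar Y>\hat X\cdot\bar Z$. In the {\em $k$-Euclidean model}, $X$ prefers $Y$ to $Z$ when $|\hat X-\bar Y|<|\hat X-\bar Z|$. The vectors are written in binary and must not produce ties.

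\problem{$\SMa{k}$}{A stable matching instance in the $k$-attribute model.}{The number of its stable matchings.}

\noindent The problem $\SMe{k}$ is defined in the same way.

Bhatnagar et al.\ constructed $2$-attribute instances whose rotation posets are stars, and deduced that a natural Markov chain mixes slowly. This rules out one algorithm, but it is not a hardness result. Chebolu, Goldberg and Martin~\cite{CGM} proved hardness for three attributes and for two Euclidean dimensions, by realizing the posets that come from bipartite graphs. They also proved that a $1$-attribute rotation poset is a chain, so $\SMa{1}$ is solvable in polynomial time. Their work leaves the $2$-attribute and $1$-Euclidean models unclassified. Cheng and Rosenbaum~\cite{CR} later used neighborly polytopes to realize {\em every} finite poset with six attributes, and suggested that fewer should be enough. As far as we know, these are the best earlier bounds.

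\subsection{AP-reducibility (a brief introduction)}

We write $f\APle g$ if there is an approximation-preserving reduction from $f$ to $g$, and $f\APeq g$ if there are reductions both ways. Such a reduction turns a fully polynomial randomized approximation scheme (FPRAS) for $g$ into one for $f$. Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} identified two benchmarks. The first is $\IS$, the problem of counting the independent sets of a graph. Every problem in $\#P$ is AP-reducible to $\IS$, and $\IS$ has no FPRAS unless $NP=RP$. The second is its bipartite case.

\problem{$\BIS$}{A bipartite graph.}{The number of its independent sets.}

Many problems are AP-interreducible with $\BIS$, including that of counting the downsets of a poset~\cite{DGGJ}. Whether they have an FPRAS is open; see Liu and Yin~\cite{LY} for a recent subexponential algorithm. We also need a geometric special case.

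\problem{$\Grid$}{A list of closed horizontal and vertical segments in the plane, with rational endpoints. Repetitions are allowed.}{The number of independent sets of the bipartite graph in which a horizontal segment is adjacent to a vertical segment when the two meet.}

\noindent These graphs are the {\em grid intersection graphs} of~\cite{HNZ}.

\subsection{Our results}

Our main result closes the gap in the attribute model.

\begin{theorem}\label{thm:main}
For every $k\geq2$, $\BIS\APeq\SMa{k}$, and $\SMa{k}$ is $\#P$-complete.
\end{theorem}

It follows from a structural theorem, which lowers Cheng and Rosenbaum's six attributes to two.

\begin{theorem}\label{thm:universal}
Given a poset $P$ with $p$ elements and $r$ covering pairs, one can construct in polynomial time a $2$-attribute instance with $n=4p+r+1$ men and $n$ women whose rotation poset is isomorphic to $P$. The same preference lists arise from a $2$-Euclidean instance. The men's lists are $1$-Euclidean and depend only on~$n$.
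\end{theorem}

One attribute gives only chains. Part (c) of the next theorem shows that dimension two is also optimal in the Euclidean model.

\begin{theorem}\label{thm:line}
(a) $\SMe{1}\APeq\Grid$.

(b) $\SMe{1}$ is $\#P$-complete, and $\BIS$ restricted to planar graphs is AP-reducible to it.

(c) The poset of vertices and edges of $K_5$, ordered by inclusion, is not the rotation poset of any $1$-Euclidean instance.
\end{theorem}

We do not determine whether $\BIS\APle\SMe{1}$. By part (a), that question is equivalent to asking whether $\BIS\APle\Grid$.

In the {\em stable roommate problem} each of $2n$ people ranks all the others, and any two people may be paired or may block. Let $\SRa{k}$ and $\SRe{k}$ be the corresponding counting problems. In a second paper~\cite{CGM2}, Chebolu et al.\ proved that these are AP-interreducible with $\IS$ for $k\geq4$ and $k\geq3$, respectively, and that $\SRa{1}$ is solvable in polynomial time. Our construction lowers both bounds to two.

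\begin{theorem}\label{thm:roommates}
For every $k\geq2$, $\IS\APeq\SRa{k}\APeq\SRe{k}$.
\end{theorem}

Sections~\ref{sect:AP} and~\ref{sect:comb} contain background. Section~\ref{sect:two} proves Theorems~\ref{thm:main} and~\ref{thm:universal}, Section~\ref{sect:line} proves Theorem~\ref{thm:line}, and Section~\ref{sect:room} proves Theorem~\ref{thm:roommates}.

\section{Randomized Approximation Schemes and\\ Approximation-preserving reductions}\label{sect:AP}

A {\em randomized approximation scheme} for $f$ receives an instance $x$ and a tolerance $\varepsilon\in(0,1)$. With probability at least $3/4$, it returns a number between $e^{-\varepsilon}f(x)$ and $e^{\varepsilon}f(x)$. It is an {\em FPRAS} if its running time is polynomial in $|x|$ and $1/\varepsilon$.

An {\em AP-reduction} from $f$ to $g$ is an oracle algorithm that is a randomized approximation scheme for $f$ whenever its oracle is one for $g$. Its running time, and the reciprocals of the tolerances that it passes to the oracle, must be polynomial in $|x|$ and $1/\varepsilon$~\cite{DGGJ}. In particular, a polynomial-time map of instances that multiplies the answer by an easily computed positive factor is an AP-reduction.

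Appending zero coordinates embeds each geometric model in the same model of any higher dimension. We can also pass from dot products to distances by moving the preference points far away.

\begin{lemma}\label{lem:scale}
A $k$-attribute instance, of either the matching or the roommate problem, can be converted in polynomial time into a $k$-Euclidean instance with the same preference lists.
\end{lemma}
\begin{proof}
Let $\gamma>0$ be a lower bound on $|\hat X\cdot\bar Y-\hat X\cdot\bar Z|$ over all $X$ and all distinct $Y,Z$ on the list of $X$. Multiply every preference vector by an integer $L>\max_Y|\bar Y|^2/(2\gamma)$, which can be chosen with polynomially many bits. Since
\[
|L\hat X-\bar Y|^2=L^2|\hat X|^2-2L\,\hat X\cdot\bar Y+|\bar Y|^2,
\]
a larger dot product gives a smaller distance.
\end{proof}

\section{Combinatorics of the stable matching problem}\label{sect:comb}

The facts in this section are standard; see~\cite{IL,GI}.

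\subsection{Stable matching lattice}

For stable matchings $\mu$ and $\mu'$, write $\mu\leq\mu'$ if every woman weakly prefers her partner in $\mu'$ to her partner in $\mu$. This holds exactly when every man weakly prefers $\mu$ to $\mu'$. The order is a distributive lattice. Its least element is the {\em male-optimal} matching and its greatest element is the {\em female-optimal} matching.

\subsection{Rotations}

In a stable matching, the {\em suitor} of a man is the first woman below his partner on his list who prefers him to her own partner. A {\em rotation exposed in $\mu$} is a cyclic sequence $R=((M_0,w_0),\ldots,(M_{\ell-1},w_{\ell-1}))$ of pairs of $\mu$ in which $w_{i+1}$ is the suitor of $M_i$, with indices modulo $\ell$. {\em Applying} $R$ matches each $M_i$ to $w_{i+1}$. The result is stable, the men of $R$ move down their lists, and the women of $R$ move up. For a person $X$ in $R$, let $\pre_R(X)$ and $\post_R(X)$ be the partners of $X$ before and after this change.

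A rotation $R$ {\em explicitly precedes} another rotation $R'$ if there are a man $M$ and a woman $w$ such that $R$ moves $w$ from $M$, or from a man below $M$, to a man above $M$, while $R'$ moves $M$ to a woman below $w$.

\begin{theorem}[\cite{IL,GI}]\label{thm:IL}
The reflexive transitive closure of ``explicitly precedes'' is a partial order on the rotations, called the rotation poset. The rotations and their order can be computed in polynomial time. Rotations that share a person are comparable. The rotations of a downset $D$ can be applied to the male-optimal matching in any order compatible with the poset. The result depends only on $D$, and this gives an isomorphism from the lattice of downsets to the lattice of stable matchings.
\end{theorem}

By Birkhoff's theorem~\cite{Birkhoff}, a finite poset is determined up to isomorphism by its lattice of downsets. To identify a rotation poset, it is therefore enough to identify the lattice of stable matchings.

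\subsection{$\BIS$, independent sets, and downsets}\label{sect:bis}

View a bipartite graph with classes $V_1,V_2$ as a poset in which $u<v$ when $u\in V_1$ is adjacent to $v\in V_2$. A set $D$ is a downset exactly when $(V_1\setminus D)\cup(V_2\cap D)$ is independent. Hence there are as many downsets as independent sets. In the other direction, counting downsets is AP-reducible to $\BIS$~\cite{DGGJ}. By Theorem~\ref{thm:IL}, so is counting stable matchings in any of our models.

\section{Stable matchings in the $2$-attribute model}\label{sect:two}

Fix a poset $P$ as in Theorem~\ref{thm:universal}. We may assume $p\geq1$. The proof has four steps.
\begin{enumerate}
\item We build the instance and define a matching $\mu_D$ for every $D\subseteq P$.
\item We show that $\mu_D$ is stable exactly when $D$ is a downset.
\item We show that $\mu_\emptyset$ and $\mu_P$ are the male- and female-optimal matchings.
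\item We show that there are no other stable matchings.
\end{enumerate}

As in~\cite{IL,CGM,CR}, each element of $P$ becomes a cyclic exchange of partners, and each covering pair becomes a potential blocking pair. The difficulty is to do this in the plane. We regard people as lines. Some men are (nearly) tangents to a parabola, and each of these appeals to just one type of woman. The others are (nearly) chords, and a chord can connect any two types. A chord also appeals strongly to the types between its ends, but the men's lists will make this harmless.

\subsection{Construction of the stable matching instance}

\subsubsection{Posets and blocks}

Label the elements of $P$ by $1,\ldots,p$ along a linear extension. The women are $w_0,\ldots,w_{n-1}$, and each has a {\em type} in $\{0,\ldots,p\}$. For $0\leq v\leq p$, woman $w_v$ has type $v$ and is called an {\em anchor}. The remaining women are cut into consecutive {\em blocks} $W_1,\ldots,W_p$, in this order, where $W_v=\{w_j:b_v\leq j\leq t_v\}$.

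Suppose that the elements covering $v$ are $v_1,\ldots,v_d$. Then $W_v$ has $d+3$ members. Their types, read from $w_{t_v}$ down to $w_{b_v}$, are
\[
v,\ 0,\ v_1,\ \ldots,\ v_d,\ v.
\]
Thus $n=4p+r+1$, and consecutive women in a block have different types. For $v\geq1$, the women of type $v$ are $w_v$, $w_{b_v}$, $w_{t_v}$, and one woman in $W_u$ for each $u$ covered by $v$. We call these last women {\em links}. A link is never at an end of her block.

The men are $M_0,\ldots,M_{n-1}$. We also give them the names
\[
A_v=M_v\ \ (0\leq v\leq p),\qquad B_v=M_{b_v}\ \ (1\leq v\leq p),\qquad C_j=M_j\ \ (b_v<j\leq t_v).
\]

\subsubsection{Assigning preference and position vectors}

Each person $Y$ receives an integer $x_Y$ and a {\em score function} $s_Y(x)=-x^2+\alpha_Yx+\beta_Y$. We put $\hat Y=(x_Y,1)$ and $\bar Y=(\alpha_Y,\beta_Y)$. Then $\hat X\cdot\bar Y=s_Y(x_X)+x_X^2$. So $X$ ranks people $Y$ in decreasing order of $s_Y(x_X)$, which we call the {\em score} that $X$ gives to $Y$.

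Let $\xi_0,\ldots,\xi_p$ be any distinct even integers. The choice $\xi_v=2v$ suffices here, and Section~\ref{sect:room} uses a different one. Set $x_{M_j}=2^j$, and set $x_w=\xi_v$ for every woman $w$ of type $v$. The score functions are
\begin{align*}
s_{w_i}(x)&=-(x-2^i)^2,\\
s_{A_v}(x)&=-(x-\xi_v)^2,\\
s_{B_v}(x)&=1-(x-\xi_v)^2,\\
s_{C_j}(x)&=-(x-\xi_a)(x-\xi_c)-1+3\,\frac{x-\xi_a}{\xi_c-\xi_a},
\end{align*}
where, in the last line, $a$ is the type of $w_j$ and $c\neq a$ is the type of $w_{j-1}$.

It remains to remove ties. All scores are rationals with denominator at most $\Delta=\max_{u,v}|\xi_u-\xi_v|$, so unequal scores differ by at least $1/\Delta^2$. Number the people from $0$ to $2n-1$, and add $i/(2n\Delta^2)$ to the second position coordinate of person $i$. This breaks every tie and preserves every strict comparison. The word ``score'' will always refer to the unperturbed value.

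\subsubsection{Constructing preference lists}

Since $2^j-2^i<2^j\leq2^\ell-2^j$ whenever $i<j<\ell$, the list of $M_j$ is
\begin{equation}\label{eq:men}
M_j:\quad w_j\ \ w_{j-1}\ \cdots\ w_0\ \ w_{j+1}\ \ w_{j+2}\ \cdots\ w_{n-1}.
\end{equation}
These are the $1$-Euclidean lists given by positions $2^i$ and preference points $2^j$. About the women's lists we need only two facts.
\begin{enumerate}
\item[(W1)] Women of type $v$ give score $0$ to $A_v$ and, if $v\geq1$, score $1$ to $B_v$. They give at most $-3$ to every other $A$-man or $B$-man.
\item[(W2)] Man $C_j$ gets score $-1$ from all women of the type of $w_j$, and score $2$ from all women of the type of $w_{j-1}$.
\end{enumerate}

For $D\subseteq P$ we now define $\mu_D$. It matches $w_0$ with $A_0$. For each $v\in P$ it matches the following women as shown, where the number in parentheses is the score that the woman gives to her partner.
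\begin{equation}\label{eq:table}
\begin{array}{l|ll}
\text{woman}&\text{if }v\notin D&\text{if }v\in D\\\hline
w_v&A_v\ (0)&B_v\ (1)\\
w_{t_v}&C_{t_v}\ (-1)&A_v\ (0)\\
w_j,\ b_v<j<t_v&C_j\ (-1)&C_{j+1}\ (2)\\
w_{b_v}&B_v\ (1)&C_{b_v+1}\ (2)
\end{array}
\end{equation}
We say that the men in this table {\em belong to} $v$. If $v\notin D$, they all have their first choices. Every woman in the table strictly prefers the second column to the first.

\subsection{Stable matchings from downsets}

\begin{lemma}\label{lem:stable}
The matching $\mu_D$ is stable if and only if $D$ is a downset of $P$.
\end{lemma}
\begin{proof}
Suppose that $(M,w)$ blocks $\mu_D$. Then $M$ does not have his first choice, so he belongs to some $v\in D$. If $M=C_j$, the only woman he prefers to his partner $w_{j-1}$ is $w_j$. She gives him $-1$ and gives her partner at least $0$, so they do not block. Hence $M$ is $A_v$ or $B_v$.

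Every woman gives her partner at least $-1$, so $w$ has type $v$ by (W1). Woman $w_v$ has $B_v$, and $w_{b_v}$ has a man of score $2$, so $w$ is neither of these. Woman $w_{t_v}$ has $A_v$, and by (\ref{eq:men}) $B_v$ prefers his partner $w_v$ to her, so $w\neq w_{t_v}$. Thus $w$ is a link in a block $W_u$, where $v$ covers $u$. If $u$ were in $D$, her partner would have score $2$ and she would not block. So $u\notin D$, and $D$ is not a downset.

Conversely, if $D$ is not a downset then some $v\in D$ covers some $u\notin D$. Let $w_j$ be the link of type $v$ in $W_u$. Since $v<j<t_v$, man $A_v$ prefers her to his partner $w_{t_v}$. She gives $0$ to him and $-1$ to her partner, so $(A_v,w_j)$ blocks.
\end{proof}

\subsection{Male- and female-optimal matchings}

Every man has his first choice in $\mu_\emptyset$, so it is male-optimal. The other extreme needs an argument, because the women may rank many $C$-men above their partners in $\mu_P$.

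\begin{lemma}\label{lem:female}
The female-optimal matching is $\mu_P$.
\end{lemma}
\begin{proof}
Let $\mu$ be the female-optimal matching. By Lemma~\ref{lem:stable}, $\mu_P$ is stable, so $\mu_P\leq\mu$. A man whose partner differs in the two matchings is therefore matched in $\mu$ to a woman who prefers him to her partner in $\mu_P$. All women give their partners in $\mu_P$ a score of at least $0$. By (W1), $A_v$ and $B_v$ can therefore move only to women of type $v$.

Every woman of type $v$, other than the partner of $A_v$, gives her partner in $\mu_P$ at least $1$. So $A_v$ does not move. In particular, for $v\geq1$, woman $w_{t_v}$ keeps $A_v$. The women of type $v$ other than $w_v$ and $w_{t_v}$ give their partners $2$, so $B_v$ does not move either. It follows that every anchor keeps her partner, whose score is at most $1$. It also follows that the $C$-men are matched to the same set of women in $\mu$ and in $\mu_P$.

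Consider $C_j$, and let $c$ be the type of $w_{j-1}$. By (W2), the anchor $w_c$ gives him score $2$, so she prefers him to her partner. As $\mu$ is stable, $C_j$ prefers his partner $w_i$ in $\mu$ to $w_c$. Since $c\leq p<j$, the list (\ref{eq:men}) gives $i\leq j$. He does not prefer $w_i$ to $w_{j-1}$, because $\mu_P\leq\mu$. Hence $i\leq j-1$.

So no $C$-man has a partner of higher index in $\mu$ than in $\mu_P$. The sum of these indices is the same in both matchings, so no $C$-man moves.
\end{proof}

\subsection{Extracting and ordering rotations}

\begin{lemma}\label{lem:all}
Every stable matching is $\mu_D$ for some $D\subseteq P$.
\end{lemma}
\begin{proof}
Let $\mu$ be stable, so that $\mu_\emptyset\leq\mu\leq\mu_P$. By (\ref{eq:men}), $A_0$ is matched to $w_0$, each $C_j$ is matched to $w_j$ or $w_{j-1}$, and each $B_v$ is matched to a woman of index at most $b_v$. Every woman gives her partner at least $-1$, so the partners of $A_v$ and $B_v$ have type $v$.

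The $C$-men belonging to $v$ occupy all but one of the women in $W_v$. No anchor is matched to a $C$-man, so for $v\geq1$ the anchor $w_v$ has one of $A_v$ and $B_v$. The other of these two men has a partner of type $v$ in some block $W_{\pi(v)}$, and necessarily $\pi(v)\leq v$. Each block has only one woman available, so $\pi$ is injective. Hence $\pi(v)=v$ for all $v$, and this man is matched to $w_{b_v}$ or $w_{t_v}$.

Suppose that $w_v$ has $A_v$. Then $B_v$ has $w_{b_v}$. This forces $C_j$ to have $w_j$ for $j=b_v+1,\ldots,t_v$ in turn, which is the first column of (\ref{eq:table}).

Suppose instead that $w_v$ has $B_v$. Woman $w_{b_v}$ ranks $A_v$ below her partner in $\mu_\emptyset$, so $A_v$ has $w_{t_v}$. This forces $C_j$ to have $w_{j-1}$ for $j=t_v,\ldots,b_v+1$ in turn, which is the second column.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:universal}:}\quad
By Lemmas~\ref{lem:stable} and~\ref{lem:all}, $D\mapsto\mu_D$ is a bijection from the downsets of $P$ to the stable matchings. By (\ref{eq:table}), $\mu_D\leq\mu_{D'}$ exactly when $D\subseteq D'$. The two lattices are thus isomorphic, and so the rotation poset is isomorphic to $P$. With $\xi_v=2v$, every coordinate has $O(n)$ bits and is computable in polynomial time. Lemma~\ref{lem:scale} gives the $2$-Euclidean instance, and (\ref{eq:men}) gives the claim about the men's lists.\hfill$\Box$

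\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}:}\quad
Apply Theorem~\ref{thm:universal} to the poset of a bipartite graph. By Section~\ref{sect:bis}, the stable matchings are equal in number to the independent sets, so $\BIS\APle\SMa{k}$ for $k\geq2$. That section also gives the reverse reduction. Finally, $\SMa{k}$ is in $\#P$, and exact $\BIS$ is $\#P$-complete~\cite{PB}.\hfill$\Box$

\section{The $1$-Euclidean case}\label{sect:line}

Throughout this section we place the men's positions on the $x$-axis and the women's positions on the $y$-axis. The women whom a man likes then form a vertical interval, and the men whom a woman likes form a horizontal one. We prove Theorem~\ref{thm:line} by translating between instances and segments in both directions.

\subsection{From segments to stable matchings}

\begin{lemma}\label{lem:seg-to-sm}
Given an instance of $\Grid$, one can construct in polynomial time a $1$-Euclidean instance with as many stable matchings as the graph has independent sets.
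\end{lemma}
\begin{proof}
We first normalize the $N$ segments. Scale them to have integer coordinates, extend each by $1/4$ at both ends, and translate the $i$th by $i/(10N)$ along both axes. The graph is unchanged. On each axis, the end coordinates of the segments parallel to it and the coordinates of the segments perpendicular to it are now all distinct. Only their order matters, so we replace the $i$th smallest by $3\cdot10^i$, for $i\geq1$.

Thicken each segment $u$ to a rectangle $X_u\times Y_u$. For a horizontal segment $[\alpha,\beta]\times\{\gamma\}$, the {\em long side} is $X_u=[\alpha,\beta]$ and the {\em short side} is $Y_u=[\gamma-3,\gamma+3]$. Vertical segments are treated symmetrically. Let $x_u^1,x_u^2$ trisect $X_u$, and let $y_u^1,y_u^2$ trisect $Y_u$. Trisection points have the form $2\cdot10^i+10^j$ with $i\neq j$ on long sides, and $3\cdot10^i\pm1$ on short sides. On each axis they are therefore distinct integers, and
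\begin{enumerate}
\item[($*$)] a short side contains no endpoint or trisection point of any other side on that axis.
\end{enumerate}

For each $u$ and each $i\in\{1,2\}$, create a man $M_u^i$ with position $x_u^i$ and preference point $y_u^i$. Create also a woman $w_u^i$ with position $y_u^i$ and preference point $x_u^{3-i}$. Adding $1/4$ to every preference point removes all ties and preserves all strict comparisons. The first choice of $M_u^i$ is $w_u^i$, and the first choice of $w_u^i$ is $M_u^{3-i}$.

Call $(M_v^i,w_u^j)$ {\em feasible} if the man weakly prefers $w_u^j$ to $w_v^{3-i}$ and the woman weakly prefers $M_v^i$ to $M_u^j$. He is the first choice of $w_v^{3-i}$ and she is the first choice of $M_u^j$, so a stable matching uses only feasible pairs. Feasibility implies $y_u^j\in Y_v$ and $x_v^i\in X_u$. If $u\neq v$, then ($*$) shows that $Y_v$ and $X_u$ are long sides, containing $Y_u$ and $X_v$ respectively. In other words, $u$ is horizontal, $v$ is vertical, and the two cross.

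Conversely, suppose that a horizontal $u$ crosses a vertical $v$. By ($*$), $X_v$ lies in the interior of one third of $X_u$. So some woman $w_u^j$ strictly prefers both men of $v$ to $M_u^j$. Likewise, some man $M_v^i$ strictly prefers both women of $u$ to $w_v^{3-i}$. Call $(M_v^i,w_u^j)$ a {\em witness} for the crossing.

In a stable matching, the men of each horizontal segment must take its two women. The men of each vertical segment must then do the same. So the matching is $\nu_D$ for some set $D$ of segments, where in $\nu_D$ the women of $u$ have their first choices if $u\in D$ and the men of $u$ have theirs otherwise.

A pair blocking $\nu_D$ is feasible, and neither of its members has a first choice. It therefore comes from a vertical $v\in D$ that crosses a horizontal $u\notin D$. Whenever there is such a crossing, its witness blocks. Hence $\nu_D$ is stable exactly when the vertical segments in $D$ and the horizontal segments outside $D$ together form an independent set.
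\end{proof}

\subsection{From rotations to segments}

Now fix a $1$-Euclidean instance. We may assume that it has a rotation, since otherwise its stable matching is unique. Number the men from $1$ to $n$ in order of position, writing $x(M)$ for the number of $M$. Define $y(w)$ for the women in the same way. For any $M$ and $w'$, the numbers of the women whom $M$ weakly prefers to $w'$ are consecutive, with $y(w')$ at one end. The analogous statement holds for each woman.

List the rotations as $R_1,\ldots,R_N$ along a linear extension. For a woman $w$ in $R_i$, define the height
\[
h(w,R_i)=y(w)+\sigma\,\frac{i}{4N}.
\]
Here $\sigma=1$ if all the women whom $\pre_{R_i}(w)$ prefers to $w$ have numbers below $y(w)$. Otherwise they all have numbers above $y(w)$, and $\sigma=-1$. For each woman $w$ and each man $M$ of a rotation $R$, we draw a segment.
\begin{itemize}
\item $H(w,R)$ is horizontal, at height $h(w,R)$. It spans the numbers of the men whom $w$ weakly prefers to $\pre_R(w)$.
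\item $V(M,R)$ is vertical, at abscissa $x(M)$. Its range is the smallest interval that contains $h(\post_R(M),R)$ and contains $y(w)\pm\frac14$ for every $w$ whom $M$ strictly prefers to $\post_R(M)$.
\end{itemize}
The range of $H(w,R)$ contains $x(M)$ exactly when $w$ weakly prefers $M$ to $\pre_R(w)$. The range of $V(M,R')$ contains $h(w,R)$ if $M$ strictly prefers $w$ to $\post_{R'}(M)$, and does not contain it if he strictly prefers $\post_{R'}(M)$ to $w$.

\begin{lemma}\label{lem:meet}
(i) If $R=((M_0,w_0),\ldots,(M_{\ell-1},w_{\ell-1}))$, then $V(M_i,R)$ meets both $H(w_i,R)$ and $H(w_{i+1},R)$.

(ii) If $R$ explicitly precedes $R'$, then some $H(w,R)$ meets some $V(M,R')$.

(iii) If $H(w,R)$ meets $V(M,R')$, then $R\leq R'$.
\end{lemma}
\begin{proof}
For (i), both $w_i$ and $w_{i+1}$ weakly prefer $M_i$ to their partners before $R$. Also, $M_i$ strictly prefers $w_i$ to $w_{i+1}=\post_R(M_i)$, and $V(M_i,R)$ reaches height $h(w_{i+1},R)$ by definition. For (ii), take the pair $(M,w)$ in the definition of explicit precedence.

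For (iii), suppose that the segments meet and $R\not\leq R'$. The downset $\{S:S\leq R'\text{ or }S<R\}$ contains $R'$ but not $R$, and $R$ can be applied to its stable matching $\mu$. So in $\mu$ woman $w$ has $\pre_R(w)$, while $M$ has $\post_{R'}(M)$ or someone he likes less. Because the segments meet, each of $M$ and $w$ weakly prefers the other to the partner in $\mu$. By stability they are partners. This forces $M=\pre_R(w)$ and $w=\post_{R'}(M)$.

Thus $R$ and $R'$ share $w$, and so $R'<R$. Write $R=R_i$ and $R'=R_{i'}$, with $i'<i$. Suppose that $\sigma=1$ in the definition of $h(w,R)$; the other case is symmetric. All the women whom $M$ prefers to $w$ have smaller numbers, so the top of $V(M,R')$ is at height
\[
h(w,R')\leq y(w)+\frac{i'}{4N}<y(w)+\frac{i}{4N}=h(w,R).
\]
So the segments do not meet, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:line}:}\quad
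(a) Lemma~\ref{lem:seg-to-sm} gives $\Grid\APle\SMe{1}$. For the converse, draw the segments above, and let $2m$ be their number. By Lemma~\ref{lem:meet}(i), the $2\ell$ segments of a rotation of length $\ell$ lie on a cycle of the graph. (Such cycles also serve as Boolean variables in~\cite{Eppstein}.) An independent set contains at most $\ell$ of them, and if it contains $\ell$ then they are all vertical or all horizontal.

So the independent sets have size at most $m$. One of size $m$ is specified by the set $D$ of rotations whose vertical segments it uses. By Lemma~\ref{lem:meet}(ii) and (iii), the sets $D$ that occur are exactly the downsets. The number $K\geq1$ of stable matchings thus equals the number of independent sets of size $m$.

We finish with the usual amplification, as in~\cite{DGGJ}. Repeat each segment $t$ times, where $t$ is least with $2^t-1\geq2\cdot4^m/\varepsilon$. The new graph has $Z=\sum_S(2^t-1)^{|S|}$ independent sets, where $S$ ranges over the independent sets of the old graph. Hence
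\[
K\leq\frac{Z}{(2^t-1)^m}\leq K+\frac{4^m}{2^t-1}\leq e^{\varepsilon/2}K,
\]
and it suffices to approximate $Z$ with tolerance $\varepsilon/2$.

(b) Every planar bipartite graph is a grid intersection graph~\cite{HNZ}, and the segments can be found in polynomial time~\cite{FOP}. Counting independent sets in planar bipartite graphs is $\#P$-complete~\cite{Vadhan}. Both claims now follow from Lemma~\ref{lem:seg-to-sm}.

(c) Let $\Gamma_R$ be the union of the segments of $R$. It is connected, by Lemma~\ref{lem:meet}(i). Parallel segments can meet only if they belong to the same person. Together with Lemma~\ref{lem:meet}(iii), this shows that $\Gamma_R$ and $\Gamma_{R'}$ are disjoint when $R$ and $R'$ are incomparable. If $R'$ covers $R$, then $R$ explicitly precedes $R'$, and the two sets meet by Lemma~\ref{lem:meet}(ii).

Suppose that the rotation poset consists of the vertices and edges of $K_5$. We then have five disjoint connected sets for the vertices and ten disjoint connected sets for the edges. Each edge set meets just the sets of its two ends. Following Sinden~\cite{Sinden}, choose in each edge set a path that joins these two vertex sets and whose interior avoids them. These paths and the five vertex sets form a plane graph with a $K_5$ minor, which is impossible.\hfill$\Box$

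\section{Stable roommates in two dimensions}\label{sect:room}

In Section~\ref{sect:two}, everyone's vectors lie in the same plane, so they also define a roommate instance. We now choose the numbers $\xi_v$ so that a few selected pairs of men can block.

\begin{lemma}\label{lem:conflict}
Let $P$ be labelled $1,\ldots,p$ along a linear extension, and let $F$ be a family of disjoint pairs of the form $\{v,v+1\}$. One can construct in polynomial time a $2$-attribute roommate instance whose stable assignments are in bijection with the downsets of $P$ that contain no pair from $F$.
\end{lemma}
\begin{proof}
Put $g_v=2^{t_v}$ for $1\leq v\leq p$. Since $t_v\geq v+3$ and $t_{v+1}\geq t_v+3$, we have $g_v\geq16$, $g_v\geq4\cdot2^{v+1}$ and $g_{v+1}\geq8g_v$. Use the vectors of Section~\ref{sect:two} with $\xi_0=-2$ and
\[
\xi_v=\begin{cases}-g_{v-1}/2-2&\text{if }\{v-1,v\}\in F,\\ -g_v/2&\text{otherwise.}\end{cases}
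\]
These are distinct even integers with $O(n)$ bits, all at most $-2$. The perturbation used there also breaks ties between people of the same or different sexes.

We claim that every man $Y$ has $s_Y(x)\leq1-(x+2)^2<-x^2$ for $x\geq1$. This is clear for $A$-men and $B$-men. For $C_j$, put $d=x-\max(\xi_a,\xi_c)\geq x+2$. Then $(x-\xi_a)(x-\xi_c)\geq d(d+2)$. The remaining affine part of $s_{C_j}$ is at most $2$ at $\max(\xi_a,\xi_c)$ and has slope at most $3/2$. So $s_{C_j}(x)\leq-d(d+2)+2+3d/2\leq1-d^2$, as claimed. Taking $x=2^j$, we see that $M_j$ ranks $w_j,\ldots,w_0$ above all men.

In particular, $w_j$ is still the first choice of $M_j$. In a stable assignment she therefore gives her partner a score of at least $-1$. She gives every woman at most $-9$, so her partner is a man. By Lemmas~\ref{lem:stable} and~\ref{lem:all}, the stable assignments are the matchings $\mu_D$, with $D$ a downset, that are not blocked by two people of the same sex.

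Two women cannot block $\mu_D$, by the scores just given. A man $M_j$ cannot block with another man if his partner has index at most $j$. The only candidates are therefore pairs $A_u,A_v$ with $u,v\in D$. Comparing scores, $A_u$ prefers $A_v$ to his partner $w_{t_u}$ if $|\xi_v|<\theta_u$, and does not if $|\xi_v|>\theta_u$, where
\[
\theta_u=g_u-2^{u+1}\in[3g_u/4,\;g_u).
\]
Let $u<v$. Then $|\xi_u|\leq g_u/2<\theta_v$, so $A_v$ prefers $A_u$ to his partner. If $\{u,v\}\in F$, then $|\xi_v|=g_u/2+2<\theta_u$, and the pair blocks. Otherwise $|\xi_v|\geq g_{u+1}/2>\theta_u$, and it does not.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:roommates}:}\quad
Both roommate problems are in $\#P$, so they are AP-reducible to $\IS$. By Lemma~\ref{lem:scale}, it remains to show that $\IS\APle\SRa{2}$.

Let $G=(V,E)$ be a graph. The poset $P$ contains the elements of $V$. For each edge $e$ and each end $y$ of $e$, it contains three further elements, with $e_y^0<y<e_y^1<e_y^2$. There are no relations beyond those implied by these. Let $F$ consist of the pairs $\{e_y^0,e_z^0\}$ for the edges $e=yz$. These pairs are disjoint and consist of minimal elements, so they can be given consecutive labels.

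Fix $S\subseteq V$, and count the downsets $D$ with $D\cap V=S$ that contain no pair from $F$. There are none unless $S$ is independent. If $S$ is independent, each edge $e=yz$ contributes three choices, independently of the other edges. If $y,z\notin S$, then of the six elements of $e$, the set $D$ contains none, only $e_y^0$, or only $e_z^0$. If $y\in S$, then $D$ contains $e_y^0$, contains no $e_z^i$, and contains one of the three initial segments of $e_y^1<e_y^2$.

So the instance given by Lemma~\ref{lem:conflict} has exactly $3^{|E|}$ stable assignments for each independent set of $G$.\hfill$\Box$

\end{document}
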